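\documentclass[onecolumn]{revtex4}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}
\title{Brownian colloidal particles with singular friction: which overdamped equation does inertia select?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For smooth friction, the competing stochastic interpretations of the overdamped Langevin equation can be reconciled through their common Fokker--Planck equation. For unbounded friction this equation can itself describe different diffusions, all in detailed balance with the Boltzmann distribution. We decide between them by starting from the underdamped equation. In any dimension, and for any locally integrable friction tensor with finite mean mobility, we prove that the small-mass limit exists and is the diffusion with the maximal energy space. Smoothing the friction preserves this limit. Smoothing the mobility can give a macroscopically different one. We also prove that lubrication friction prevents contact at every mass.
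\end{abstract}

\maketitle

{\bf Introduction.}

Measurements on a colloidal sphere near a wall \cite{Volpe} started a debate \cite{Mannella} on how to interpret the multiplicative noise in its overdamped equation. Sancho \cite{Sancho} showed that the competing proposals share one Fokker--Planck equation, the one obtained by adiabatic elimination of the velocity \cite{SSD}. For a friction tensor $\Lambda(z)$, a potential $V(z)$ and $k_BT=1$, it reads
\begin{equation}
\partial_t P=\dv\left[\Lambda^{-1}\left(P\,\nabla V+\nabla P\right)\right].
\label{FP}
\end{equation}

The elimination has since been proved in considerable generality. Hottovy, McDaniel, Volpe and Wehr \cite{HMVW} treated differentiable friction tensors. Herzog, Hottovy and Volpe \cite{HHV} allowed a $C^2$ friction to diverge at the boundary of a domain, provided that the limiting process never reaches that boundary. Grothaus and Nonnenmacher \cite{GN} treated singular potentials with constant friction. Recently, Xie and Zhang \cite{XZ} obtained estimates uniform in time when the friction has a H\"older derivative, and Blassel \cite{Blassel} gave a hypocoercive proof for smooth, uniformly elliptic friction. In all these works the limiting equation singles out the limiting process.

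This fails in general. Zhikov \cite{Zhikov,ZP} showed that an operator like that in (\ref{FP}) can have several realizations when its coefficient is singular; see \cite{CM} for the associated diffusions and \cite{BDS} for further examples. Neither the value of the drift nor the Boltzmann distribution then determines the motion. We know of no earlier result that says which realization comes from the inertial dynamics.

Here we answer this question. Theorem~\ref{main} identifies the small-mass limit with no continuity of the friction, no pointwise upper or lower bound on it, and no assumption that the limit avoids the singularities. Theorem~\ref{exist} constructs the inertial dynamics and gives a criterion for the absence of contact. Theorems~\ref{smooth} and \ref{cantor} show that the limit can differ from the diffusion obtained by the usual completion of smooth functions.

Our starting point is
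\begin{equation}
dz=v\,dt,\qquad m\,dv=-\Lambda(z)v\,dt-\nabla V(z)\,dt+\sqrt2\,\Lambda(z)^{1/2}dB,
\label{langevin}
\end{equation}
in an open set $\Omega\subset\R^d$, where $B$ is a standard Brownian motion. After rescaling time, $m\to0$ is the large-friction limit of \cite{Sancho}. We assume throughout:

\medskip
\noindent{\bf (A)} $V$ is locally Lipschitz in $\Omega$, and $\mu=\rho\,dz$ with $\rho=e^{-V}$ is a probability measure. The tensor $\Lambda$ is measurable, symmetric and almost everywhere positive definite, with
\begin{equation}
\Lambda\in L^1_{\rm loc}(\Omega),\qquad \int\tr\Lambda^{-1}d\mu<\infty .
\label{A}
\end{equation}

The proofs are in the appendix. They use the forward--backward martingale method of Lyons and Zheng \cite{LZ}, which has also been applied to coarse-graining \cite{LLS} and to the uniqueness of singular stochastic equations \cite{GP}. The treatment of the velocity fluctuations by a Lyapunov equation follows \cite{HMVW}. The new step is a duality argument that identifies the domain of the limiting generator.\\

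{\bf The stochastic analysis.}

An {\em equilibrium solution} of (\ref{langevin}) is a weak solution with continuous paths in $\Omega\times\R^d$ that has two properties. It is stationary, with the Gibbs law $\mu\otimes\mathcal N(0,I/m)$. It is also microscopically reversible: for every $T$, the processes $(z_{T-t},-v_{T-t})_{t\le T}$ and $(z_t,v_t)_{t\le T}$ have the same law. We write $\cF_t$ for its natural filtration. We do not need it to be unique or Markov.

To describe the limit, set
\begin{equation}
\cE(\phi)=\int\nabla\phi\cdot\Lambda^{-1}\nabla\phi\,d\mu,\qquad
W=\left\{\phi\in L^2(\mu)\cap W^{1,1}_{\rm loc}(\Omega):\ \cE(\phi)<\infty\right\}.
\label{W}
\end{equation}
Thus $W$ contains {\em all} functions of finite energy, and no boundary condition is imposed. The form $\cE$ is closed on $W$ (Lemma~\ref{dual}). Let $L$ be its self-adjoint generator on $L^2(\mu)$ and let $P_t=e^{tL}$. This is a conservative Markov semigroup, because truncation does not increase $\cE$ and $\cE(1)=0$. With the notation $\dv_\mu a=\dv a-a\cdot\nabla V$, we have $L\phi=\dv_\mu(\Lambda^{-1}\nabla\phi)$ on the domain $D(L)$. The densities $\rho P_tf$ are therefore weak solutions of (\ref{FP}).

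\begin{theorem}
\label{main}
Assume (A), and for each $m>0$ take any equilibrium solution. The following hold as $m\to0$.

(a) For $\phi\in D(L)$ and $t\ge0$,
\[
\phi(z_t)-\phi(z_0)-\int_0^tL\phi(z_s)\,ds-\sqrt2\int_0^t(\Lambda^{-1/2}\nabla\phi)(z_s)\cdot dB_s\longrightarrow0
\quad\text{in mean square.}
\]

(b) For $f\in L^2(\mu)$ and $s,t\ge0$, $\ \E[f(z_{s+t})|\cF_s]-P_tf(z_s)\to0$ in mean square.

(c) Let $h$ be any probability density with respect to $\mu\otimes\mathcal N(0,I)$, and change the initial law by weighting the paths with $h(z_0,\sqrt m\,v_0)$. Then $z$ converges in law in $C([0,\infty);\R^d)$ to the Markov process with semigroup $P_t$ and the corresponding initial distribution of positions.
\end{theorem}

The reason for the appearance of $W$ is the following. At positive mass the trajectory is differentiable. Equation (\ref{langevin}) can then be multiplied by any smooth vector field $a(z)$, however rough the friction is. The limit thus inherits smooth {\em fluxes} as its test objects, and the space dual to smooth fluxes is exactly $W$.

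Equilibrium solutions exist whenever the boundary can be screened at small cost:

\medskip
\noindent{\bf (C)} There are compactly supported Lipschitz functions $\chi_k:\Omega\to[0,1]$, tending to $1$ in $\mu$-measure, such that $\nabla\chi_k=p_k+q_k$. The fields $p_k,q_k$ are bounded, vanish outside the support of $\chi_k$, and satisfy
\[
c_k=\int|p_k|\,d\mu+\int q_k\cdot\Lambda^{-1}q_k\,d\mu\longrightarrow0 .
\]

\begin{theorem}
\label{exist}
Under (A) and (C), an equilibrium solution exists for every $m>0$. If moreover $\Lambda$ and $V$ are smooth in $\Omega$ and $\Lambda$ is positive definite everywhere, the strong solution of (\ref{langevin}) never leaves $\Omega$, whatever its initial condition. Condition (C) holds in each of these cases.

(i) $\Omega=\R^d$.

(ii) The sublevel sets of $V$ are compact in $\Omega$, and $\int|\nabla V|d\mu<\infty$.

(iii) $\Omega=\{h_1>0,\dots,h_n>0\}$ for Lipschitz gap functions $h_i$ on $\R^d$ with $\mu(h_i<\epsilon)\le C\epsilon$, and, where $h_i<1$, the friction obeys the lubrication bound
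\begin{equation}
u\cdot\Lambda u\ge \frac{(u\cdot\nabla h_i)^2}{C\,h_i}\qquad\text{for all }u\in\R^d .
\label{lub}
\end{equation}

(iv) $\Omega=(0,\infty)$, $V'$ is bounded on $(0,1)$, and the friction $\lambda$ satisfies $\int_0^1\lambda\,dz=\infty$.

Case (iv) is sharp. If $\lambda>0$ and $V$ are smooth, $V'$ is bounded on $(0,1)$ and $\int_0^1\lambda\,dz<\infty$, then sufficiently fast particles reach $z=0$ with positive probability.
\end{theorem}

The friction of a sphere near a wall diverges as $1/z$ \cite{Brenner}, so it falls under (iv). Case (iii) covers many spheres with $1/h$ lubrication forces. No repulsive potential is needed in either case. The general result of \cite{HHV} makes the probability of contact tend to zero with $m$; here it is zero for every $m$.\\

{\bf Friction or mobility.}

Let $\Omega=\R^d$. The usual construction of a diffusion from (\ref{FP}) uses the closure $H\subset W$ of $C_c^\infty(\R^d)$ in the norm $(\int\phi^2d\mu+\cE(\phi))^{1/2}$ \cite{FOT}. Call its semigroup $P^H_t$. It too is conservative, is in detailed balance with $\mu$, and gives weak solutions of (\ref{FP}) on all of $\R^d$. If $\Lambda$ and $\Lambda^{-1}$ are locally bounded, then truncation, cutoff and mollification show that $H=W$, and there is no choice to make.

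In general the choice reappears when the coefficients are smoothed. Let $\eta_\delta$ be a standard even mollifier of width $\delta$.

\begin{theorem}
\label{smooth}
Assume (A), with $\Omega=\R^d$ and $\Lambda\ge\lambda_0I$ for some $\lambda_0>0$.

(a) Replace the friction by $\Lambda*\eta_\delta$. Then parts (b) and (c) of Theorem~\ref{main} hold, with the same semigroup $P_t$, as $m$ and $\delta$ tend to zero in any ratio.

(b) Replace the mobility by $\Lambda^{-1}*\eta_\delta$. The semigroups obtained as $m\to0$ converge strongly in $L^2(\mu)$ to $P_t^H$ as $\delta\to0$.
\end{theorem}

The idea of reaching $H$ or $W$ through approximations of the coefficient is Zhikov's \cite{Zhikov,ZP}, and part (b) belongs to that theory. Part (a) is a statement about the inertial dynamics.

We now show that the two answers can be far apart. The geometry is a version of Zhikov's Cantor barrier \cite{Zhikov,CM,BDS}. Let $\mathcal C\subset[0,1]$ be the symmetric two-piece self-similar Cantor set of dimension $\sigma\in(0,1)$, and let $r(x)=\operatorname{dist}(x,\mathcal C)$. In the plane $z=(x,y)$, take $V=|z|^2/2+\log2\pi$ and $\Lambda=\lambda I$, with
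\begin{equation}
\lambda(x,y)=1+\kappa\,r(x)^{-2\sigma}\left(2-\frac{|y|}{r(x)}\right)_+,\qquad\kappa>0 .
\label{membrane}
\end{equation}
The second term is zero for $|y|\ge2r(x)$. This is a viscous membrane along the $x$ axis. Its pores form the set $\Sigma=\mathcal C\times\{0\}$, which has zero length. The bounded function
\[
u(x,y)=\max\{-1,\min\{1,y/r(x)\}\}
\]
records on which side of the membrane the particle lies.

\begin{theorem}
\label{cantor}
Given $p\in[1,\infty)$, choose $\sigma<2/(2p+1)$. Then $\lambda\ge1$, $\lambda\in L^p_{\rm loc}(\R^2)$, and $\lambda$ is locally Lipschitz off $\Sigma$. Started from the Gibbs law, (\ref{langevin}) has a unique strong solution avoiding $\Sigma$, and it is an equilibrium solution. The function $u$ belongs to $W$ but not to $H$. Moreover, there are a bounded function $g$ and a constant $C$, both independent of $\kappa$, such that for all $t>0$
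\begin{equation}
\lim_{m\to0}\E\left[g(z_0)u(z_t)\right]=\int g\,P_tu\,d\mu\ \ge\ 1-C\sqrt{t/\kappa},
\qquad
\left|\int g\,P^H_tu\,d\mu\right|\le\frac{C}{\sqrt t}.
\label{gap}
\end{equation}
\end{theorem}

For $1\ll t\ll\kappa$, the true particle still remembers on which side it started, while the diffusion with smoothed mobility has forgotten it. That diffusion leaks through the pores, which an inertial particle never hits. No condition $\Lambda\in L^p_{\rm loc}$ with finite $p$ removes this discrepancy.\\

{\bf Force and drift.}

In one dimension and for differentiable friction, $L\phi=\lambda^{-1}\phi''-(V'/\lambda+\lambda'/\lambda^2)\phi'$, which reproduces the drift found in \cite{Sancho}. For rough friction the drift need not be a function. The force remains well defined, and it need not be conservative.

\begin{corollary}
\label{force}
Assume (A). Add to (\ref{langevin}) a measurable force $F(z)$ with $F\cdot\Lambda^{-1}F$ bounded, and take the solution obtained from an equilibrium solution by Girsanov's transformation. Then Theorem~\ref{main}(c) holds with generator $L+F\cdot\Lambda^{-1}\nabla$ on the domain $D(L)$.
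\end{corollary}

A local measurement of the drift does not distinguish the two diffusions of Theorem~\ref{cantor}. Both generators act as $\dv_\mu(\lambda^{-1}\nabla\phi)$ on $C_c^\infty(\R^2\setminus\Sigma)$. The two processes thus have the same force, drift and diffusion coefficient off $\Sigma$, and the same stationary state, and yet they obey (\ref{gap}).

Our results require the fluctuation--dissipation relation and an initial law with a density. They give convergence in law and no general rate. For smooth friction, \cite{HMVW,HHV} give pathwise convergence from a fixed point without these restrictions.

In conclusion, the overdamped limit is determined under assumption (A) whenever the inertial equilibrium dynamics exists. It is given by (\ref{FP}) together with the space $W$. A model that smooths a singular medium obtains this limit by averaging the friction, and may miss it by averaging the diffusion coefficient.\\

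{\bf Appendix.}

We write $\|\cdot\|$ for the norm of $L^2(\mu)$, $\|\cdot\|_2$ for the mean-square norm of a random variable, and $|\cdot|$ for the Euclidean norm of a vector or matrix. Let $L^2_\Lambda$ be the Hilbert space of vector fields with $\|b\|_\Lambda^2=\int b\cdot\Lambda b\,d\mu<\infty$. Since $\Lambda\in L^1_{\rm loc}$, the fields in $C_c^\infty(\Omega)$ are dense in it. Coefficients inside time integrals are evaluated at $z_s$, and
\[
M^b_t=\sqrt2\int_0^tb\cdot\Lambda^{1/2}dB_s,\qquad \|M^b_t\|_2=\sqrt{2t}\,\|b\|_\Lambda .
\]
We fix a smooth cutoff $\chi:\R^d\to[0,1]$, compactly supported and equal to $1$ near the origin.

\medskip
{\em 1. Three lemmas.}

\begin{lemma}
\label{fb}
Consider an equilibrium solution on $[0,T]$. For $b\in L^2_\Lambda$,
\begin{equation}
2\int_0^tb\cdot\Lambda v\,ds=M^b_t+\hat M_T-\hat M_{T-t},
\label{LZ}
\end{equation}
where $\hat M$ is a martingale of the reversed process with the law of $-M^b$. Consequently
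\begin{equation}
\Big\|\sup_{t\le T}\Big|\int_0^tb\cdot\Lambda v\,ds\Big|\Big\|_2\le3\sqrt{2T}\,\|b\|_\Lambda .
\label{lin}
\end{equation}
For a bounded measurable symmetric matrix field $A$,
\begin{equation}
\Big\|\int_0^T(m\,v\cdot Av-\tr A)\,ds\Big\|_2\le3\sqrt{2Tm}\left(\int|A|^2\tr\Lambda^{-1}d\mu\right)^{1/2}.
\label{quad}
\end{equation}
\end{lemma}

{\em Proof.} The generator of (\ref{langevin}) is $\mathcal T+\mathcal S$, where
\[
\mathcal T=v\cdot\nabla_z-m^{-1}\nabla V\cdot\nabla_v,\qquad
\mathcal S=m^{-2}\Lambda:\nabla_v^2-m^{-1}\Lambda v\cdot\nabla_v .
\]
Reversing $v$ changes the sign of $\mathcal T$ and preserves $\mathcal S$. Let $G(z,v)$ be polynomial in $v$, with coefficients in $C_c^\infty(\Omega)$. Apply It\^o's formula to $G$ along the process, and to $G(z,-v)$ along the reversed process. With $Z=(z,v)$, the two martingales satisfy
\begin{align*}
M_t&=G(Z_t)-G(Z_0)-\int_0^t(\mathcal S+\mathcal T)G\,ds,\\
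\hat M_T-\hat M_{T-t}&=G(Z_0)-G(Z_t)-\int_0^t(\mathcal S-\mathcal T)G\,ds .
\end{align*}
Their sum is $-2\int_0^t\mathcal SG\,ds$. Both $M_T$ and $\hat M_T$ have norm $\sqrt{2T}\,m^{-1}\|\Lambda^{1/2}\nabla_vG(Z_0)\|_2$. Doob's inequality therefore gives
\begin{equation}
\Big\|\sup_{t\le T}\Big|\int_0^t\mathcal SG\,ds\Big|\Big\|_2\le3\sqrt{2T}\,m^{-1}\|\Lambda^{1/2}\nabla_vG(Z_0)\|_2 .
\label{ito}
\end{equation}

For $G=m\,b\cdot v$ we have $\mathcal SG=-b\cdot\Lambda v$, which proves (\ref{LZ}) and (\ref{lin}) for smooth $b$. For general $b$, take smooth $b_k\to b$ in $L^2_\Lambda$. The martingales converge in mean square. For compact $K\subset\Omega$,
\[
\E\int_0^T1_K\,|(b-b_k)\cdot\Lambda v|\,ds\le T\sqrt{d/m}\,\|b-b_k\|_\Lambda\Big(\int_K\tr\Lambda\,d\mu\Big)^{1/2}\longrightarrow0 .
\]
Each path stays in some compact set up to time $T$, so the time integrals converge uniformly in probability. This proves (\ref{LZ}) and (\ref{lin}).

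For $G=m^2v\cdot Qv$ with $Q$ symmetric, we have $\mathcal SG=\tr A-m\,v\cdot Av$, where $A=\Lambda Q+Q\Lambda$. The right side of (\ref{ito}) equals $6\sqrt{2Tm}\,(\int\tr(Q\Lambda Q)d\mu)^{1/2}$. The same approximation, with Fatou's lemma, extends this bound to measurable $Q$ for which it is finite. Given $A$, solve for $Q$ in an eigenbasis of $\Lambda$, with eigenvalues $\lambda_i$. Then $Q_{ij}=A_{ij}/(\lambda_i+\lambda_j)$ and
\[
\tr(Q\Lambda Q)=\sum_{i,j}\frac{A_{ij}^2}{2(\lambda_i+\lambda_j)}\le\frac14|A|^2\tr\Lambda^{-1}.
\]
This proves (\ref{quad}). $\square$

\begin{lemma}
\label{estimate}
Let $\phi\in W$, $g\in L^2(\mu)$ and $j=\Lambda^{-1}\nabla\phi$. For an equilibrium solution, set
\[
R_t=\phi(z_t)-\phi(z_0)-\int_0^tg\,ds-M^j_t .
\]
For every $a\in C_c^\infty(\Omega;\R^d)$,
\begin{equation}
\|R_t\|_2\le4\sqrt{2t}\,\|j-a\|_\Lambda+t\,\|\dv_\mu a-g\|
+\sqrt m\left[2\|a\|+3\sqrt{2t}\Big(\int|\nabla a|^2\tr\Lambda^{-1}d\mu\Big)^{1/2}\right].
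\label{key}
\end{equation}
\end{lemma}

{\em Proof.} For each $t$, almost surely,
\begin{equation}
\phi(z_t)-\phi(z_0)=\int_0^t\nabla\phi\cdot v\,ds=\int_0^tj\cdot\Lambda v\,ds .
\label{chain}
\end{equation}
This is clear for smooth $\phi$. It extends to $\phi\in W^{1,1}_{\rm loc}$ by stationarity and localization to compact sets, as in Lemma~\ref{fb}. Next, It\^o's formula for $m\,a(z)\cdot v$ gives the force balance
\[
\int_0^ta\cdot\Lambda v\,ds=\int_0^t\dv_\mu a\,ds+M^a_t+\int_0^t\big(m\,v\cdot(\nabla a)v-\dv a\big)ds-\big[m\,a\cdot v\big]_0^t .
\]
Combining the two identities,
\[
R_t=\int_0^t(j-a)\cdot\Lambda v\,ds-M^{j-a}_t+\int_0^t(\dv_\mu a-g)\,ds+\int_0^t\big(m\,v\cdot(\nabla a)v-\dv a\big)ds-\big[m\,a\cdot v\big]_0^t .
\]
Use (\ref{lin}) for the first term, and (\ref{quad}) with the symmetric part of $\nabla a$ for the fourth. The other terms are bounded by stationarity, with $\|m\,a(z_0)\cdot v_0\|_2=\sqrt m\,\|a\|$. $\square$

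\begin{lemma}
\label{dual}
The form $\cE$ is closed and densely defined on $W$. For each $\phi\in D(L)$ there are $a_k\in C_c^\infty(\Omega;\R^d)$ with $a_k\to\Lambda^{-1}\nabla\phi$ in $L^2_\Lambda$ and $\dv_\mu a_k\to L\phi$ in $L^2(\mu)$.
\end{lemma}

{\em Proof.} Let $Na=-\dv_\mu a$ on $C_c^\infty(\Omega;\R^d)$. This is a densely defined operator from $L^2_\Lambda$ to $L^2(\mu)$. The relation $N^*\phi=j$ means that
\[
-\int\phi\,\dv(\rho a)\,dz=\int\rho a\cdot\Lambda j\,dz\qquad\text{for all such }a .
\]
Both $\phi$ and $\Lambda j$ are locally integrable, so the identity extends to compactly supported Lipschitz fields $a$. Multiplication by $\rho$ is a bijection of that class. Hence the relation says exactly that $\nabla\phi=\Lambda j$ as distributions.

Thus $D(N^*)=W$ and $\cE(\phi)=\|N^*\phi\|_\Lambda^2$, so the form is closed. By (\ref{A}), $W$ contains $C_c^\infty(\Omega)$ and is dense. Therefore $N^{**}$ is the closure of $N$, and $L=-N^{**}N^*$. For $\phi\in D(L)$, the pair $(N^*\phi,-L\phi)$ lies in the closure of the graph of $N$, which is the assertion. $\square$

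\medskip
{\em 2. Proof of Theorem~\ref{main}.}

For later use we let the friction vary with the mass. Let $m_n\to0$, and take equilibrium solutions for tensors $\Lambda_n$ that satisfy (A), with forms $(\cE_n,W_n)$. Suppose that:

\medskip
\noindent(S1) $\|a\|_{\Lambda_n}\to\|a\|_\Lambda$ for every $a\in C_c^\infty(\Omega;\R^d)$;

\noindent(S2) the functions $\tr\Lambda_n^{-1}$ are uniformly integrable with respect to $\mu$;

\noindent(S3) every $\phi\in W$ is the $L^2(\mu)$ limit of some $\phi_n\in W_n$ with $\limsup\cE_n(\phi_n)\le\cE(\phi)$.

\medskip
\noindent These conditions hold for $\Lambda_n=\Lambda$, with $\phi_n=\phi$. We prove (b) and (c) under (S1)--(S3).

Let $\phi\in D(L)$, $j=\Lambda^{-1}\nabla\phi$ and $j_n=\Lambda_n^{-1}\nabla\phi_n$. Integration by parts gives
\[
\|j_n-a\|^2_{\Lambda_n}=\cE_n(\phi_n)+2\int\phi_n\dv_\mu a\,d\mu+\|a\|^2_{\Lambda_n},
\]
so $\limsup\|j_n-a\|_{\Lambda_n}\le\|j-a\|_\Lambda$. Apply (\ref{key}) to $\phi_n$ with $g=L\phi$. By (S2) the bracket in (\ref{key}) stays bounded, and therefore
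\[
\limsup_n\|R_t\|_2\le4\sqrt{2t}\,\|j-a\|_\Lambda+t\,\|\dv_\mu a-L\phi\| .
\]
Lemma~\ref{dual} makes the right side arbitrarily small. Hence $\|R_t\|_2\to0$, which for $\Lambda_n=\Lambda$ is (a).

Fix $s$, and define $T_tf=\E[f(z_{s+t})|\cF_s]$ for the $n$th process. By stationarity, $\|T_tf\|_2\le\|f\|$. For $\phi\in D(L)$ put
\[
e_n(t,\phi)=T_t\phi-T_0\phi-\int_0^tT_\tau L\phi\,d\tau .
\]
The estimate just proved also holds on $[s,s+t]$. Conditioning removes the martingale, and replacing $\phi_n$ by $\phi$ costs at most $2\|\phi_n-\phi\|$. Thus $\|e_n(t,\phi)\|_2\to0$. We also have $\|e_n(t,\phi)\|_2\le2\|\phi\|+t\|L\phi\|$.

For $f\in D(L^2)$, Fubini's theorem and the identity $\int_\tau^tLP_{t-\tau'}f\,d\tau'=P_{t-\tau}f-f$ give
\begin{equation}
T_tf-T_0P_tf=e_n(t,f)+\int_0^te_n(\tau,LP_{t-\tau}f)\,d\tau .
\label{duhamel}
\end{equation}
The right side tends to zero by dominated convergence. Since $D(L^2)$ is dense and $T_t$, $P_t$ are contractions, (b) follows.

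Let $h,f_1,\dots,f_k$ be bounded, let $0\le t_1<\dots<t_k$, and let $\bar h(z)$ be the Gaussian average of $h(z,\cdot)$. Successive conditioning and (b) give
\[
\E\Big[h(z_0,\sqrt{m_n}\,v_0)\prod_if_i(z_{t_i})\Big]\longrightarrow\int\bar h\,P_{t_1}\big(f_1P_{t_2-t_1}(f_2\cdots)\big)d\mu .
\]

For tightness, take $b=\Lambda_n^{-1}e_i$ in (\ref{LZ}), where $e_i$ is a coordinate vector. The left side is twice the displacement of the $i$th coordinate. For any $\ell>0$, each martingale bracket increases, over any subinterval of $[0,T]$ of length $\epsilon$, by at most
\[
2\ell\epsilon+2\int_0^T\tr\Lambda_n^{-1}\,1_{\{\tr\Lambda_n^{-1}>\ell\}}\,ds .
\]
By (S2) and stationarity, the mean of the last term tends to zero as $\ell\to\infty$, uniformly in $n$. The brackets are thus tight in $C[0,T]$. So are the martingales, which are Brownian motions time-changed by their brackets, and hence so is $z$. This proves (c) for bounded $h$. Approximating $h$ in $L^1$ changes the path laws by a total variation that is small uniformly in $n$, which gives the general case. $\square$

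\medskip
{\em 3. Proof of Theorem~\ref{exist}.}

Choose smooth, uniformly positive definite tensors $\Lambda_l$ on $\R^d$, equal to $I$ outside a compact set, with $\Lambda_l^{\pm1}\to\Lambda^{\pm1}$ in $L^1_{\rm loc}(\Omega)$. They are obtained by clipping the eigenvalues to $[1/l,l]$, substituting $I$ outside a large compact subset of $\Omega$, and mollifying. Similarly, cut off and mollify $\rho$, add a small Gaussian, and normalize. This gives smooth densities $\rho_l=e^{-V_l}$ with $V_l$ quadratic at infinity. They converge to $\rho1_\Omega$ in $L^1(\R^d)$ and locally uniformly in $\Omega$, and $\nabla V_l\to\nabla V$ in $L^1_{\rm loc}(\Omega)$.

For these coefficients the Langevin process started from the Gibbs law is stationary and reversible up to the sign of the velocity \cite{LRS}. By (\ref{chain}) and (\ref{lin}), it satisfies
\[
\limsup_{l\to\infty}\E\sup_{t\le T}|\chi_k(z_t)-\chi_k(z_0)|\le T\sqrt{d/m}\;c_k+3\sqrt{2Tc_k}.
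\]
Let $K_k$ be the support of $\chi_k$. To leave $K_k$, a path must either start where $\chi_k\le1/2$ or change $\chi_k$ by at least $1/2$. Hence
\begin{equation}
\lim_{k\to\infty}\limsup_{l\to\infty}\ \mathrm{Prob}\,(z\text{ leaves }K_k\text{ before time }T)=0 .
\label{stay}
\end{equation}

On paths that stay in $K_k$, we may multiply the coefficients in (\ref{langevin}) by $1_{K_k}$. The stationary variables $|v|$, $1_{K_k}(|\Lambda_lv|+|\nabla V_l|)$ and $1_{K_k}\tr\Lambda_l$ are uniformly integrable in $l$. The tightness argument above, together with (\ref{stay}), shows that the laws of $(z,v)$ are tight. Every limit is stationary and reversible, has the Gibbs marginal, and stays in $\Omega$ by (\ref{stay}).

For $G\in C_c^\infty(\Omega\times\R^d)$, the approximate generators applied to $G$ converge in $L^1(dz\,dv)$ to $(\mathcal T+\mathcal S)G$. The marginal densities are uniformly bounded on the support of $G$. We may therefore approximate $(\mathcal T+\mathcal S)G$ in $L^1$ by continuous functions and pass to the limit in the martingale problem. The limit is an equilibrium solution.

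For smooth coefficients, pathwise uniqueness now shows that the lifetime $\zeta$ of the strong solution is infinite for almost every initial condition. Take an arbitrary initial condition. The noise fields span the velocity directions, and their brackets with the drift span the position directions. By H\"ormander's theorem \cite{Hormander}, the law of the surviving process has a density for $t>0$. The Markov property gives $\mathrm{Prob}(t<\zeta<\infty)=0$, and we let $t\to0$.

It remains to check (C). In case (i) take $\chi_k=\chi(z/k)$, and in case (ii) take $\chi_k=\min\{1,(k-V)_+\}$. In both cases $q_k=0$.

In case (iii) take $\chi_k=\chi(z/k)\prod_i\theta_k(h_i)$, where $\theta_k(h)$ is $\log(k^2h)/\log k$ clipped to $[0,1]$. Let $p_k$ be the term containing $\nabla\chi$. Inequality (\ref{lub}) gives $\nabla h_i\cdot\Lambda^{-1}\nabla h_i\le Ch_i$. A dyadic decomposition then yields
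\[
c_k\le\frac Ck+\frac{C}{(\log k)^2}\sum_i\int_{\{k^{-2}<h_i<1\}}\frac{d\mu}{h_i}\le\frac{C'}{\log k}.
\]

In case (iv), choose $\epsilon_k>0$ with $\int_{\epsilon_k}^{1/k}\lambda\,dz\ge2k$, and then a level $\ell_k$ such that $I_k=\int_{\epsilon_k}^{1/k}\min(\lambda,\ell_k)\,dz\ge k$. Let $\theta_k$ rise from $0$ to $1$ on $[\epsilon_k,1/k]$ with slope $\min(\lambda,\ell_k)/I_k$. Then $\cE(\theta_k)\le k^{-1}\sup_{(0,1)}\rho$, and we take $\chi_k=\chi(z/k)\theta_k$.

For sharpness, let $I=\int_0^1\lambda\,dz<\infty$ and $f_0=\sup_{(0,1)}|V'|$. Start at $z_0<1$ with $v_0=-2w$, where $w>0$. Let $\tau$ be the smaller of the lifetime and the first time at which $v=-w$. Then
\[
\tau\le1/w,\qquad\int_0^\tau\lambda|v|\,dt\le I,\qquad\int_0^\tau\lambda\,dt\le I/w .
\]
The noise term in the momentum equation thus has variance at most $2I/w$. For $v$ to reach $-w$, this term must reach $mw-I-f_0/w$. By Chebyshev's inequality, the probability of this tends to zero as $w\to\infty$. Otherwise the lifetime is finite and $v$ stays bounded, so the particle reaches $z=0$. $\square$

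\medskip
{\em 4. Proof of Theorem~\ref{smooth}.}

(a) We check (S1)--(S3) for $\Lambda_n=\Lambda*\eta_{\delta_n}$. The first follows from convergence in $L^1_{\rm loc}$, and the second from $\Lambda_n\ge\lambda_0I$. Truncation and multiplication by $\chi(z/k)$ show that bounded functions of compact support are dense in $W$. By a diagonal argument it suffices to check (S3) for such $\phi$. Put $\phi_n=\phi*\eta_{\delta_n}$. The function
\[
(\Lambda,p)\mapsto p\cdot\Lambda^{-1}p=\sup_\xi\,(2p\cdot\xi-\xi\cdot\Lambda\xi)
\]
is jointly convex, so
\[
\nabla\phi_n\cdot\Lambda_n^{-1}\nabla\phi_n\le(\nabla\phi\cdot\Lambda^{-1}\nabla\phi)*\eta_{\delta_n}.
\]
Integrating against the continuous density $\rho$ gives (S3).

(b) Let $\cE_\delta$ be the form (\ref{W}) with mobility $\Lambda^{-1}*\eta_\delta$. By Theorems~\ref{main} and \ref{exist}, it describes the limit $m\to0$ at fixed $\delta$. Let $\cE_H$ equal $\cE$ on $H$, and extend all forms by $+\infty$ outside their domains. By Mosco's theorem \cite{Mosco}, the semigroups converge strongly if two conditions hold:
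\begin{itemize}
\item every $\phi$ is a strong limit of functions $\phi_\delta$ with $\limsup\cE_\delta(\phi_\delta)\le\cE_H(\phi)$;
\item weak convergence $\phi_\delta\rightharpoonup\phi$ in $L^2(\mu)$ implies $\liminf\cE_\delta(\phi_\delta)\ge\cE_H(\phi)$.
\end{itemize}
The first holds with $\phi_\delta=\phi$ for $\phi\in C_c^\infty$, and then for $\phi\in H$ by density.

For the second, pass to a subsequence along which $\cE_\delta(\phi_\delta)$ tends to its lower limit, assumed finite. Write $\chi_k=\chi(z/k)$ and $\psi_\delta=(\chi_k\phi_\delta)*\eta_\delta\in C_c^\infty$. Jensen's inequality in the gradient variable and the continuity of $\rho$ give $\cE(\psi_\delta)\le(1+o(1))\,\cE_\delta(\chi_k\phi_\delta)$. Also $\psi_\delta\rightharpoonup\chi_k\phi$. Closed forms are weakly lower semicontinuous, so
\[
\cE_H(\chi_k\phi)^{1/2}\le\liminf\cE_\delta(\phi_\delta)^{1/2}+Ck^{-1}\sup_\delta\|\phi_\delta\| .
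\]
Let $k\to\infty$ and use lower semicontinuity again. $\square$

\medskip
{\em 5. Proof of Theorem~\ref{cantor}.}

Let $\nu$ be the natural probability measure on $\mathcal C$. Self-similarity gives, for $\epsilon\le1$,
\[
\nu([x-\epsilon,x+\epsilon])\le C\epsilon^\sigma,\qquad|\{r<\epsilon\}|\le C\epsilon^{1-\sigma}.
\]
In particular, $r^{-\gamma}$ is locally integrable for $\gamma<1-\sigma$. Since $\int(\lambda-1)^pdy\le C\kappa^pr^{1-2p\sigma}$, the choice of $\sigma$ gives $\lambda\in L^p_{\rm loc}$. The local Lipschitz property off $\Sigma$ is clear from (\ref{membrane}).

The $\epsilon$-neighborhood of $\Sigma$ has area $O(\epsilon^{2-\sigma})$. A cutoff of $\Sigma$ at distance $\epsilon$ therefore has a gradient of $L^1$ norm $O(\epsilon^{1-\sigma})$, and (C) holds in $\R^2\setminus\Sigma$ with $q_k=0$. Theorem~\ref{exist} and pathwise uniqueness give the stated strong solution. It is also an equilibrium solution for $\Omega=\R^2$, so Theorem~\ref{main} applies on $\R^2$.

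The function $u$ is locally Lipschitz off $\Sigma$, and almost every horizontal or vertical line misses $\Sigma$. Its gradient vanishes for $|y|>r$ and is at most $\sqrt2/r$ for $|y|<r$. The gradient is thus locally integrable, and $u\in W^{1,1}_{\rm loc}(\R^2)$. Since $\lambda\ge\kappa r^{-2\sigma}$ for $|y|<r$,
\begin{equation}
\cE(u)\le\frac C\kappa\int r(x)^{2\sigma-1}e^{-x^2/2}dx\le\frac{C'}{\kappa}.
\label{Eu}
\end{equation}
Hence $u\in W$.

Next we construct a current through the pores. Let $\Phi(x)=\nu((-\infty,x])$, and set
\[
\Psi(x,y)=\int_{-1/2}^{1/2}\Phi(x+\tau|y|)\,d\tau,\qquad J=(-\partial_y\Psi,\partial_x\Psi).
\]
For $y\ne0$, the vertical component is $J_y=|y|^{-1}\nu([x-|y|/2,x+|y|/2])$, and $|J_x|\le J_y/2$. Thus $\int J_y\,dx=1$ and $J_y\le C|y|^{\sigma-1}$. It follows that $\int|J|^2dx\le C|y|^{\sigma-1}$, and so $J\in L^2_{\rm loc}$. As $\Psi$ is continuous, it belongs to $H^1_{\rm loc}(\R^2)$, and $\dv J=0$ as a distribution on $\R^2$. Wherever $J\ne0$ we have $r\le|y|/2$. At those points $\lambda=1$, $u=\operatorname{sign}y$ and $\nabla u=0$.

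Choose $\omega\in C_c^\infty(\R)$ equal to $1$ near $0$, and define $g=-\omega'(y)J_y/(2\rho)$. This function is bounded, has compact support, and does not depend on $\kappa$. For $\phi\in C_c^\infty(\R^2)$, the identity $\int J\cdot\nabla(\omega\phi)\,dz=0$ gives
\begin{equation}
\int g\phi\,d\mu=\frac12\int\omega J\cdot\nabla\phi\,dz,\qquad\Big|\int g\phi\,d\mu\Big|\le C\,\cE(\phi)^{1/2}.
\label{flux}
\end{equation}
Here $C$ is independent of $\kappa$, because $\lambda=1$ where $J\neq0$. By continuity, both relations hold for all $\phi\in H$. For $\phi=u$, however, the integral of $\omega J\cdot\nabla u$ vanishes, whereas
\[
\int gu\,d\mu=-\frac12\int\omega'(y)\operatorname{sign}y\,dy=1 .
\]
So $u\notin H$.

The spectral theorem gives $\|P_tu-u\|^2\le t\,\cE(u)$. With (\ref{Eu}) and Theorem~\ref{main}(b), this is the first part of (\ref{gap}). It also gives $P_t^Hu\in H$ and $\cE(P^H_tu)\le\|u\|^2/t\le1/t$. With (\ref{flux}), this is the second part. $\square$

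\medskip
{\em 6. Proof of Corollary~\ref{force}.}

The Girsanov density is
\[
Y_t=\exp\Big(2^{-1/2}\int_0^t\Lambda^{-1/2}F\cdot dB-\frac14\int_0^tF\cdot\Lambda^{-1}F\,ds\Big).
\]
It satisfies $\E[(Y_{s+t}/Y_s)^2|\cF_s]\le e^{Ct}$, uniformly in $m$, so tightness is preserved. Under the new law, $M^j_t$ with $j=\Lambda^{-1}\nabla\phi$ is a martingale plus $\int_0^tF\cdot\Lambda^{-1}\nabla\phi\,ds$.

For $\phi\in D(L)$ we have $\|F\cdot\Lambda^{-1}\nabla\phi\|^2\le C\cE(\phi)\le C\|\phi\|\,\|L\phi\|$. Hence $L_F=L+F\cdot\Lambda^{-1}\nabla$ is a perturbation of $L$ with relative bound zero, and it generates an analytic semigroup with domain $D(L)$.

Now put $T_tf=\E[(Y_{s+t}/Y_s)f(z_{s+t})|\cF_s]$. The conditional Cauchy--Schwarz inequality gives $\|T_tf\|_2\le e^{Ct/2}\|f\|$. Together with Theorem~\ref{main}(a), it also shows that $e_n(t,\phi)\to0$ when $L$ is replaced by $L_F$. Identity (\ref{duhamel}) and the successive conditioning that follows it then apply with $e^{tL_F}$ in place of $P_t$. $\square$

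\end{document}
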